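\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\aa{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\cc{\mathbf{c}}
\def\ee{\mathbf{e}}
\def\gg{\mathbf{g}}
\def\hh{\mathbf{h}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\DD{\mathfrak{D}}
\def\Ad{\operatorname{Ad}}
\def\ev{\operatorname{ev}}
\def\dv{\operatorname{div}}
\def\lcm{\operatorname{lcm}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Quantum F-polynomials for Divisible Symmetrizers]
{Positivity of Quantum F-polynomials for Divisible Symmetrizers}
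\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum $F$-polynomials are conjectured to have coefficients in $\NN[q^{\pm 1/2}]$. Davison proved this for skew-symmetric exchange matrices. In this paper we consider exchange matrices of any rank, acyclic or not, whose symmetrizer entries are totally ordered by divisibility. When the symmetrizer takes two values with arbitrary ratio $L$, we prove positivity of the coefficient of every monomial that has degree at most $L/2$ in each long variable and any degree in the short variables. For longer divisibility chains we prove it for monomials of degree at most one in each long variable. The same statements hold for quantum theta functions and their structure constants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cluster variable is determined by its $\gg$-vector and its $F$-polynomial \cite{ca4}. Tran \cite{tran1} extended this description to the quantum cluster algebras of Berenstein and Zelevinsky \cite{bz}. In \cite{tran2} she computed the resulting \emph{quantum $F$-polynomials} for acyclic matrices of types $\mbox{A}_n$, $\mbox{B}_n$, $\mbox{C}_n$ and $\mbox{D}_n$. All coefficients in her formulas lie in $\NN[q^{\pm1/2}]$. The \emph{quantum positivity conjecture} predicts this for every skew-symmetrizable matrix.

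At $q=1$, positivity was proved by Lee and Schiffler \cite{ls} for skew-symmetric matrices and by Gross, Hacking, Keel and Kontsevich \cite{ghkk} in general. For skew-symmetric matrices, the quantum conjecture was proved by Kimura and Qin \cite{kq} in the acyclic case and by Davison \cite{davison} in general. Davison and Mandel \cite{dm} then showed that all quantum theta functions of such a matrix are positive, as are their structure constants.

This last theorem fails for some skew-symmetrizable matrices, already in rank two \cite{llrz,cfm}. Nakanishi \cite{nak} showed that a quantum scattering diagram can be positive only if, at any two adjacent vertices, one symmetrizer entry divides the other. In rank two, Lee, Li, Rupel and Zelevinsky \cite{llrz} conjectured that divisibility suffices for positivity of the quantum greedy basis, and Tang \cite{tang2} recently proved this. Tang \cite{tang3} also derived the quantum positivity conjecture in rank three from an announced proof of the mutation-acyclic case.

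In this paper we work in arbitrary rank, with no condition on the quiver, and assume that the symmetrizer entries are totally ordered by divisibility. Call an index \emph{short} if its entry is minimal and \emph{long} otherwise. Theorem \ref{thm:main} gives positivity for quantum $F$-polynomials, theta functions and structure constants, in all degrees in the short variables and up to an explicit degree in each long variable. If there are two lengths, as in types $\mbox{B}_n$ and $\mbox{C}_n$, but with an arbitrary ratio $L$, this degree is at least $L/2$. We have not been able to remove the bound, so the theorem falls short of the full conjecture, even for these symmetrizers. Remark \ref{rem:gap} identifies the terms responsible.

We follow the strategy of \cite{ghkk,dm}, which reduces positivity to the scattering of two walls. The difficulty beyond rank two is that walls attached to $1$ and $L$ produce walls attached to all divisors of $L$. Two incomparable divisors then interact, as in the known counterexamples. We show that each wall attached to an intermediate divisor carries an extra factor $1+q+\dots+q^{\ell-1}$ with $\ell$ close to $L$, that this factor removes the negative terms, and that it survives scattering (Proposition \ref{prop:closure}). Its survival comes from a linear independence property of the roots of a trinomial (Lemma \ref{lem:trinomial}). The use of Schur positivity together with principal specialization is taken from \cite{tang2}.

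\section{Quantum $F$-polynomials}

We recall what we need from \cite{bz,tran1}. Write $\NN=\ZZ_{\ge0}$. A Laurent polynomial in $q^{1/2}$ is \emph{positive} if it lies in $\NN[q^{\pm1/2}]$.

Fix a compatible pair $(\Lambda,\tilde B)$. Thus $\tilde B$ is an $m\times n$ integer matrix, $\Lambda$ is a skew-symmetric integer form on $\ZZ^m$, and $\tilde B^T\Lambda=(D\ \,0)$, where $D$ is diagonal with positive entries $\delta_1,\dots,\delta_n$. In particular $\tilde B$ has rank $n$. The initial quantum torus has a basis $\{X^{\hh}\}_{\hh\in\ZZ^m}$ with $X^{\gg}X^{\hh}=q^{\Lambda(\gg,\hh)/2}X^{\gg+\hh}$. For $\aa,\bb\in\ZZ^n$ and $\hh\in\RR^m$, put
\[
Z^{\aa}=X^{\tilde B\aa},\qquad
\langle\aa,\hh\rangle=\sum_{i=1}^n\delta_ia_ih_i,\qquad
\omega(\aa,\bb)=\langle\aa,\tilde B\bb\rangle .
\]
The form $\omega$ is skew-symmetric, and
\begin{equation}\label{eq:comm}
Z^{\aa}X^{\hh}=q^{\langle\aa,\hh\rangle}X^{\hh}Z^{\aa},\qquad
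Z^{\aa}Z^{\bb}=q^{\omega(\aa,\bb)/2}Z^{\aa+\bb}.
\end{equation}
Let $\dv(\aa)=\gcd(\delta_1a_1,\dots,\delta_na_n)$. This number divides every $\langle\aa,\hh\rangle$ with $\hh\in\ZZ^m$, and hence every $\omega(\aa,\bb)$.

Seeds are indexed by the vertices $t$ of the $n$-regular tree, with initial vertex $t_0$. We write $\gg_{j;t}\in\ZZ^m$ for the extended $\gg$-vectors and $\cc_{j;t}\in\ZZ^n$ for the $\cc$-vectors. Each $\cc$-vector is primitive and lies in $\NN^n$ or $-\NN^n$, and
\begin{equation}\label{eq:dual}
\langle\cc_{k;t},\gg_{j;t}\rangle=
\begin{cases}\delta_k&\text{if }j=k,\\0&\text{otherwise}\end{cases}
\end{equation}
(see \cite{ghkk,nz}). The \emph{quantum $F$-polynomial} $F_{j;t}$ of the quantum cluster variable $X_{j;t}$ is given by $X_{j;t}=F_{j;t}(Z)X^{\gg_{j;t}}$.

Let $\Ad(f)$ denote conjugation $y\mapsto fyf^{-1}$, and let
\[
\Psi_\delta(z)=\prod_{i\ge0}(1+q^{\delta(i+1/2)}z)
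=\exp\sum_{j\ge1}\frac{(-1)^{j-1}z^j}{j(q^{-j\delta/2}-q^{j\delta/2})}.
\]
The following is the Fock--Goncharov decomposition of quantum mutations \cite{fg}, with the signs chosen as in \cite{kn}.

\begin{proposition}\label{prop:fg}
Let $t_0,t_1,\dots,t_r$ be a path with edge labels $k_1,\dots,k_r$. Put $\cc_s=\cc_{k_s;t_{s-1}}$, and let $\varepsilon_s$ be its sign. The normalized quantum cluster monomial at $t_r$ with $\gg$-vector $\gg$ equals
\[
\Ad\bigl(\Psi_{\delta_{k_1}}(Z^{\varepsilon_1\cc_1})^{\varepsilon_1}\cdots
\Psi_{\delta_{k_r}}(Z^{\varepsilon_r\cc_r})^{\varepsilon_r}\bigr)(X^{\gg}).
\]
\end{proposition}

\section{Quantum Scattering Diagrams}

A \emph{wall} consists of a nonzero vector $\aa\in\NN^n$, a closed rational polyhedral cone of dimension $m-1$ in $\aa^\perp=\{\theta\in\RR^m:\langle\aa,\theta\rangle=0\}$, and a series $f$ with constant term $1$ in the monomials $Z^{\bb}$, $\bb\in\NN^n\cap\QQ\aa$. The coefficients of $f$ lie in $\QQ(q^{1/2})$. The wall is \emph{incoming} if its cone contains $\tilde B\aa$. A path crossing from $\langle\aa,\cdot\rangle<0$ to $\langle\aa,\cdot\rangle>0$ contributes $f$, and a path crossing the other way contributes $f^{-1}$. Later contributions multiply on the left. A collection of walls, finite modulo each total degree, is \emph{consistent} if the product along every generic loop is $1$.

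By \cite{ks} and \cite[\S1]{ghkk}, there is a consistent collection $\DD$, unique up to equivalence, whose incoming walls are exactly the hyperplanes $\ee_i^\perp$ with the series $\Psi_{\delta_i}(Z^{\ee_i})$. The \emph{wall function} at a generic point of a hyperplane $\aa^\perp$ is the product of the series of all walls through that point.

A \emph{broken line} for $\hh\in\ZZ^m$ is a piecewise linear path that comes from infinity carrying $X^{\hh}$. While it carries $cX^{\hh'}$ it has velocity $-\hh'$. When it crosses a wall, this monomial is replaced by a term of $\Ad(f^{\pm1})(cX^{\hh'})$, where $f^{\pm1}$ is the contribution of the crossing. For generic $\theta\in\RR^m$, the \emph{theta function} $\vartheta_{\hh,\theta}$ is the sum of the final monomials of all broken lines for $\hh$ that end at $\theta$.

We use two formal properties, neither of which depends on skew-symmetry or positivity \cite[\S2]{mandel}; see also \cite{cfm,dm}.
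\begin{itemize}
\item[(T1)] If $g$ is the product along a path from $\theta$ to $\theta'$, then $\vartheta_{\hh,\theta'}=\Ad(g)(\vartheta_{\hh,\theta})$.
\item[(T2)] The structure constant of $\vartheta_{\hh}$ in $\vartheta_{\hh_1}\vartheta_{\hh_2}$ is the coefficient of $X^{\hh}$ in $\vartheta_{\hh_1,\theta}\vartheta_{\hh_2,\theta}$, for generic $\theta$ sufficiently close to $\hh$.
\end{itemize}

We also use the classical diagram of \cite{ghkk}. Write $x^{\hh}$ and $z^{\aa}$ for the specializations of $X^{\hh}$ and $Z^{\aa}$ at $q=1$. Let $C_t\subset\RR^m$ be the cone spanned by $\gg_{1;t},\dots,\gg_{n;t}$ and $\pm\ee_{n+1},\dots,\pm\ee_m$.

\begin{theorem}[{\cite[\S\S2--4]{ghkk}}]\label{thm:classical}
In the classical diagram the following hold.
\begin{enumerate}
\item Wall-crossing is trivial in the interior of $C_t$. For $\hh\in C_t\cap\ZZ^m$ and $\theta$ in that interior, $\vartheta_{\hh,\theta}=x^{\hh}$.
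\item Let $t,t'$ be joined by an edge labeled $k$, and let $\cc=\cc_{k;t}$ have sign $\varepsilon$. Then $C_t$ and $C_{t'}$ share a facet in $\cc^\perp$. Crossing it from $C_{t'}$ to $C_t$ sends $x^{\hh}$ to $x^{\hh}(1+z^{\varepsilon\cc})^{-\langle\cc,\hh\rangle/\delta_k}$.
\end{enumerate}
\end{theorem}

\section{Positivity of Quantum $F$-polynomials}

From now on, $\delta_1,\dots,\delta_n$ are totally ordered by divisibility and not all equal. Let $\delta<\delta'$ be their two smallest values and let $\delta''$ be the largest. An index $i$ is \emph{long} if $\delta_i>\delta$. Put $L=\delta'/\delta$, and let $p$ be the least prime factor of $L$. Fix an integer $K$ such that
\begin{equation}\label{eq:K}
1\le K\le L-L/p,\qquad\text{no prime $\le K$ divides }\delta''/\delta'.
\end{equation}
The choice $K=1$ is always allowed. If the symmetrizer takes only two values, we may take $K=L-L/p\ge L/2$. Call $\aa\in\NN^n$ \emph{bounded} if $a_i\le K$ for every long index $i$.

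\begin{theorem}\label{thm:main}
Let $\aa\in\NN^n$ be bounded. Then the following are positive:
\begin{enumerate}
\item the coefficient of $Z^{\aa}$ in every quantum $F$-polynomial, and more generally the coefficient of $X^{\gg+\tilde B\aa}$ in every quantum cluster monomial with $\gg$-vector $\gg$;
\item the coefficient of $X^{\hh+\tilde B\aa}$ in $\vartheta_{\hh,\theta}$, for every $\hh$ and every generic $\theta$;
\item the structure constant of $\vartheta_{\hh_1+\hh_2+\tilde B\aa}$ in $\vartheta_{\hh_1}\vartheta_{\hh_2}$, for all $\hh_1,\hh_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If the classical $F$-polynomial of a cluster variable has degree at most $K$ in each long variable, then all coefficients of its quantum $F$-polynomial are positive.
\end{corollary}

\begin{proof}
The pair $(-\Lambda,-\tilde B)$ gives the same cluster variables, with $q$ replaced by $q^{-1}$. Proposition \ref{prop:fg} for this pair shows that $F_{j;t}$ has a monomial divisible by all the others, whose coefficient is a power of $q^{1/2}$. This monomial survives at $q=1$. So every exponent vector of $F_{j;t}$ is bounded.
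\end{proof}

Replacing $q^\delta$ by $q$ and $\Lambda$ by $\Lambda/\delta$, we assume that $\delta=1$. This may introduce fractional powers of $q^{1/2}$ into the torus, but not into \eqref{eq:comm}. Write
\[
(\ell)_q=1+q+\dots+q^{\ell-1}.
\]

\begin{example}
Up to a power of $q$, the contribution of a wall at first order is recorded by a series $H$, equal to $1/(1-q^{\delta_i})$ for an incoming wall. Two walls whose vectors have pairing $W$ produce the series $H_1H_2(1-q^W)$. A broken line crossing with pairing $1$ multiplies this by $1-q$. For $H_1=1/(1-q^2)$, $H_2=1/(1-q^3)$ and $W=6$, the result is $1-q+q^2$. This is the source of the negative coefficients in \cite{cfm,nak}.

Now let the symmetrizer take the values $1$ and $12$. A short and a long wall with pairing $12$ produce walls with the series $\binom{12}{k}_q/(1-q^{12})$. For $k=2$ and $k=3$ these involve the denominators $1-q^2$ and $1-q^3$, so the same interaction occurs in higher rank. However, the series for $k=2$ is $(11)_q/(1-q^2)$, and
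\[
(11)_q\,(1-q+q^2)=1+q^2+q^3+\dots+q^{10}+q^{12}
\]
is positive. The proof below keeps track of factors like $(11)_q$.
\end{example}

\subsection{Unimodal polynomials}

Call a polynomial in $q$ \emph{balanced} if its coefficients are nonnegative integers forming a symmetric unimodal sequence. Up to a power of $q^{1/2}$, these are the characters of the $\mathfrak{sl}_2$-modules whose weights all have the same parity. For positive $R$, let $s_\lambda[R]$ be the Schur function evaluated at the monomials of $R$, repeated according to their coefficients. Tensor products and Schur functors of $\mathfrak{sl}_2$-modules show that products of balanced polynomials are balanced, and that $s_\lambda[R]$ is balanced when $R$ is.

\begin{lemma}\label{lem:basic}
Let $e\mid r$ and $R=(\ell)_q\,(1-q^r)/(1-q^e)$.
\begin{enumerate}
\item If $\ell\ge r-e$, then $R$ is balanced.
\item If $\zeta^r=1$ and $\zeta^{e|\lambda|}\ne1$, then $s_\lambda[R]$ vanishes at $q=\zeta$.
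\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $R$ is symmetric. In
\[
(1-q)R=(1-q^\ell)(1+q^e+\dots+q^{r-e}),
\]
the positive terms have degree at most $r-e$ and the negative terms have degree at least $\ell$. This gives (1). At $q=\zeta$, multiplication by $\zeta^e$ permutes the monomials of $R$. Hence $s_\lambda[R]=\zeta^{e|\lambda|}s_\lambda[R]$ there, which gives (2).
\end{proof}

\begin{definition}
For $e\mid w$, let $\mathcal C(e,w)$ be the set of finite linear combinations, with positive coefficients, of
\[
\frac1{1-q}\qquad\text{and}\qquad\frac{(\ell)_q}{1-q^e}\quad(\ell>w-e).
\]
\end{definition}

The last assertion of the next lemma is a standard division argument; see \cite{rsw} and \cite[Lemma 2.1]{tang2}. We need the more precise first assertion.

\begin{lemma}\label{lem:window}
Let $e\mid w$ and let $P$ be balanced. Put $H=P/(1-q^w)$, and suppose that $(1-q^e)H$ is a polynomial. Then $H\in\mathcal C(e,w)$. In particular, $(1-q^e)H$ is positive.
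\end{lemma}

\begin{proof}
Let $\Delta(i)$ and $S(i)$ be the coefficients of $q^i$ in $(1-q)P$ and in $(1-q)H$. Choose an integer $c$ with $\Delta(i)\ge0$ for $i\le c$ and $\Delta(i)\le0$ for $i>c$. We have $S(i)=\sum_{j\ge0}\Delta(i-jw)$. Put $\pi(i)=\sum_{j\in\ZZ}\Delta(i-jw)$. Then
\begin{equation}\label{eq:two}
S(i)\ge0\ \ (i\le c),\qquad S(i)\ge\pi(i)\ \ (i>c-w),
\end{equation}
and $S(i)=\pi(i)$ for large $i$. Since $(1-q^e)H$ is a polynomial, $\pi$ has period $e$ and its sum over a period is zero.

Form two lists. The first contains each $a\in(c-w,c-w+e]$ with multiplicity $\max(\pi(a),0)$. The second contains each $b\in(c,c+e]$ with multiplicity $\max(-\pi(b),0)$. They have the same length, so we may pair their entries. Every pair satisfies $b-a>w-e$. Put
\[
T=\sum_{(a,b)}\frac{q^a-q^b}{1-q^e}.
\]
The coefficient of $q^i$ in $T$ is $0$ for $i\le c-w$, is $\max(\pi(i),0)$ for $c-w<i\le c$, and is $\pi(i)$ for $i>c$. By \eqref{eq:two}, $U=(1-q)H-T$ is a positive Laurent polynomial. Finally,
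\[
H=\frac{U}{1-q}+\sum_{(a,b)}q^a\frac{(b-a)_q}{1-q^e}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trinomial}
If $\ell$ does not divide $|\lambda|$, then $s_\lambda[(\ell)_q]$ is a sum of terms $q^i(\ell')_q$ with $\ell'\ge\ell-1$.
\end{lemma}

\begin{proof}
This is clear for $\ell\le2$, so let $\ell\ge3$. Let $S=\CC[a,b]$ with $\deg a=\ell-1$ and $\deg b=\ell$, and put
\[
V=S[x]/(x^\ell+ax+b),\qquad\deg x=1.
\]
Then $V$ is a free graded $S$-module with basis $1,x,\dots,x^{\ell-1}$. Its Schur module $V_\lambda$ has a homogeneous basis $\mathcal V$ with $\sum_{v\in\mathcal V}q^{\deg v}=s_\lambda[(\ell)_q]$. Multiplication by $x$ is an element of the Lie algebra $\mathfrak{gl}(V)$, so it acts on $V_\lambda$ by an operator $M$ of degree $1$.

We claim that $\det M\ne0$. Let $\xi_1,\dots,\xi_\ell$ be the roots of $x^\ell+ax+b$. The eigenvalues of $M$ have the form $\sum\nu_i\xi_i$ with $\nu\in\NN^\ell$ and $\sum\nu_i=|\lambda|$. The Galois group over $\CC(a,b)$ is transitive, because the trinomial is irreducible. It contains an $(\ell-1)$-cycle, namely the monodromy along the loop $b=0$, $|a|=1$. So it is doubly transitive, and its only invariant subspaces in $\QQ^\ell$ are $0$, the constant vectors, the vectors with sum zero, and $\QQ^\ell$. The rational linear relations among the $\xi_i$ form an invariant subspace. Since the roots are distinct, this subspace contains only constant vectors. As $\ell\nmid|\lambda|$, no $\nu$ is constant, and the claim follows.

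Hence there is a permutation $\sigma$ of $\mathcal V$ such that the coefficient of $\sigma v$ in $Mv$ is nonzero for every $v$. This coefficient is a homogeneous element of $S$ of degree $\ell_v=\deg v+1-\deg\sigma v$. Thus $\ell_v=0$ or $\ell_v\ge\ell-1$. Now
\[
(1-q)\,s_\lambda[(\ell)_q]=\sum_v\bigl(q^{\deg\sigma v}-q^{\deg v+1}\bigr)
=\sum_vq^{\deg\sigma v}(1-q^{\ell_v}).
\]
Divide by $1-q$.
\end{proof}

\subsection{Scattering of two walls}

For a Laurent series $H=\sum_jh_jq^j$ in $q^{1/2}$ with $h_j\in\NN$, put
\[
E^+(H;\aa)=\prod_j(1-q^jZ^{\aa})^{-h_j},\qquad
E^-(H;\aa)=\prod_j(1+q^jZ^{\aa})^{h_j}.
\]
These are the generating series for the symmetric and the exterior powers of a graded vector space with character $H$. Each turns sums in $H$ into products. Below, the signs in different occurrences of $E^\pm$ are unrelated.

The next proposition is a version, with two alphabets, of the Schur positivity theorem of \cite[\S4]{tang2}.

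\begin{proposition}\label{prop:schur}
Let $r$ and $N$ be positive integers, let $\omega(\aa,\bb)=-Nr$, and let $R_1,R_2$ be positive. Put
\[
A=E^\pm\Bigl(\frac{R_1}{1-q^r};\aa\Bigr),\qquad
B=E^\pm\Bigl(\frac{R_2}{1-q^r};\bb\Bigr).
\]
Then
\begin{equation}\label{eq:reorder}
AB=B\cdot\prod_{k,l\ge1}E^\pm(H_{k,l};k\aa+l\bb)\cdot A,
\end{equation}
where the product is ordered by increasing $k/l$, and
\[
H_{k,l}=\sum_{|\lambda|=k,\ |\mu|=l}c_{\lambda\mu}\,
\frac{s_\lambda[R_1]\,s_\mu[R_2]}{1-q^r}
\]
with positive $c_{\lambda\mu}$.
\end{proposition}

\begin{proof}
Let $I,J$ be sets of sizes $k,l$. Consider the quiver on $I\sqcup J$ with $N$ arrows from each vertex of $I$ to each vertex of $J$. Its representations of dimension one at every vertex form the stack $[\CC^{Nkl}/(\CC^*)^{k+l}]$. Give a subrepresentation supported on $I'\sqcup J'$ the slope $|I'|/(|I'|+|J'|)$. Let $\mathcal H_{k,l}$ and $\mathcal H^{ss}_{k,l}$ be the rational cohomology of this stack and of its semistable locus. Both are $S_k\times S_l$-modules. We place $H^{2j}$ in degree $r(j-Nkl/2)$.

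Regard $R_1,R_2$ as graded vector spaces. For a graded $S_k\times S_l$-module $V$, let $\ev(V)$ be the character of
\[
\bigl(V\otimes R_1^{\otimes k}\otimes R_2^{\otimes l}\bigr)^{S_k\times S_l}.
\]
Here the action of $S_k$ is twisted by $\sgn$ if $A$ is of the form $E^-$, and likewise for $S_l$ and $B$. The map $\ev$ takes induction products to products. Since $\mathcal H_{k,l}$ is a polynomial ring on $k+l$ permuted variables of degree $r$, equation \eqref{eq:comm} gives
\[
AB=\sum_{k,l}\ev(\mathcal H_{k,l})Z^{k\aa+l\bb}.
\]

The Harder--Narasimhan strata are indexed by the ordered partitions of $I\sqcup J$ into blocks $I_s\sqcup J_s$ of decreasing slope. A stratum retracts onto the product of the semistable loci of its blocks and has codimension $N\sum_{s<s'}|I_s||J_{s'}|$. This stratification is equivariantly perfect \cite{kirwan}, so all the cohomology involved is even. The group $S_k\times S_l$ permutes the strata. The codimension accounts exactly for the powers of $q$ in \eqref{eq:comm}. Therefore $AB$ is the product, by increasing slope, of the series
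\begin{equation}\label{eq:ray}
1+\sum_{(k,l)\text{ of a given slope}}\ev(\mathcal H^{ss}_{k,l})Z^{k\aa+l\bb}.
\end{equation}
The factors of slope $0$ and $1$ are $B$ and $A$.

The antisymmetrized Euler form vanishes on the dimension vectors of a given slope. So the PBW theorem of Davison and Meinhardt \cite[Theorem C]{dmein} applies, with zero potential. It says that Hall multiplication identifies the semistable cohomology with a twisted symmetric algebra on $\mathcal B\otimes\QQ[u]$. Here $u$ has cohomological degree $2$, and $\mathcal B$ is the shifted intersection cohomology of the projective moduli space, or zero if there are no stable points. In our dimension vector this gives
\[
\mathcal H^{ss}_{k,l}\cong\bigoplus\ \bigotimes_s\mathcal B_{I_s,J_s}\otimes\QQ[u],
\]
where the sum is over unordered partitions of $I\sqcup J$ into blocks of the given slope. Our grading makes this isomorphism homogeneous.

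The isomorphism is built from the canonical inclusion of $\mathcal B$, the determinant line bundle and the Hall correspondence. All three commute with relabeling of vertices; compare \cite[Lemma 4.1]{tang2}. The twist is defined by the Euler form, so exchanging two blocks of equal size introduces a sign that depends only on that size. Hence $\ev$ turns the blocks of each size $(k,l)$ into either symmetric or exterior powers. That is, \eqref{eq:ray} is the product of the series $E^\pm(H_{k,l};k\aa+l\bb)$ with $H_{k,l}=\ev(\mathcal B_{I,J})/(1-q^r)$. Since $\mathcal B_{I,J}$ is finite-dimensional, Schur--Weyl duality gives the stated form of $H_{k,l}$.
\end{proof}

\begin{definition}
An \emph{elementary factor} is a series $E^\pm(q^sH;\aa)$, with $s\in\frac12\ZZ$ and $0\ne\aa\in\NN^n$, of one of the following two kinds.
\begin{enumerate}
\item (\emph{Free}.) $H=1/(1-q)$. In this case we put $e=\ell=1$.
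\item (\emph{Of width $w$}.) $H=(\ell)_q/(1-q^e)$, where
\[
w\in\{\delta_1,\dots,\delta_n\},\qquad 1<e,\qquad e\mid w,\qquad e\mid\dv(\aa),\qquad\ell>w-e,
\]
and $a_i>0$ for some long index $i$.
\end{enumerate}
\end{definition}

Each incoming series $\Psi_{\delta_i}(Z^{\ee_i})$ is an elementary factor. It is free if $i$ is short, and otherwise has $\ell=1$ and $e=w=\delta_i$.

\begin{proposition}\label{prop:closure}
Let $A$ and $B$ be elementary factors with vectors $\aa,\bb$ such that $\omega(\aa,\bb)<0$. Then there is a factorization \eqref{eq:reorder} in which every factor with $k\aa+l\bb$ bounded is a finite product of elementary factors with that vector.
\end{proposition}

\begin{proof}
Let $(e_1,\ell_1)$ and $(e_2,\ell_2)$ be the data of $A$ and $B$, and put $r=\lcm(e_1,e_2)$. Then $r$ divides $\omega(\aa,\bb)$. So Proposition \ref{prop:schur} applies with
\[
R_i=(\ell_i)_q\,\frac{1-q^r}{1-q^{e_i}},
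\]
up to powers of $q^{1/2}$, which we ignore. If both factors are free, then $r=1$ and all resulting factors are products of free ones.

Otherwise, choose a non-free factor of least width $w$. The rest of the argument is symmetric in $A$ and $B$, so suppose that it is $A$. Fix $k,l\ge1$ with $k\aa+l\bb$ bounded. Since $\aa$ has a positive long coordinate, $k\le K$. Put
\[
f=\gcd(ke_1,r),\qquad g=\gcd(f,le_2).
\]
Then $g$ divides $\dv(k\aa+l\bb)$, and $k\aa+l\bb$ has a positive long coordinate. It therefore suffices to prove that $g\mid w$ and that
\begin{equation}\label{eq:goal}
\frac{s_\lambda[R_1]\,s_\mu[R_2]}{1-q^r}\in\mathcal C(g,w)
\qquad(|\lambda|=k,\ |\mu|=l).
\end{equation}

\smallskip
\noindent\emph{Step 1: $R_2$ is balanced and $f\mid w$.}
If $B$ is free, then $R_2=(r)_q$ and $r=e_1$, so both claims are clear. Suppose that $B$ has width $w'$. Then $w\mid w'$, so $r\mid w'$ and $\ell_2>r-e_2$. By Lemma \ref{lem:basic}(1), $R_2$ is balanced. The ratio $w'/w$ divides $\delta''/\delta'$, so it is coprime to $k$ by \eqref{eq:K}. As $e_1\mid w$, it follows that $\gcd(ke_1,w')$ divides $w$. Hence $f\mid w$.

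\smallskip
\noindent\emph{Step 2: $s_\lambda[R_1]/(1-q^r)$ is a sum of terms $q^i(\ell')_q/(1-q^f)$ with $\ell'\ge w-f$.}
Put $Y=(1-q^r)/(1-q^{e_1})$. Since $R_1=(\ell_1)_qY$, the polynomial $s_\lambda[R_1]$ is a sum of products $s_\alpha[(\ell_1)_q]\,s_\beta[Y]$ with $|\alpha|=|\beta|=k$; the multiplicities are Kronecker coefficients.

As a polynomial in $q^{e_1}$, $s_\beta[Y]$ is balanced. By Lemma \ref{lem:basic}(2) it is divisible by $(1-q^r)/(1-q^f)$. Lemma \ref{lem:window}, applied in the variable $q^{e_1}$, shows that the quotient is positive.

It remains to write $s_\alpha[(\ell_1)_q]$ as a sum of terms $q^i(\ell')_q$ with $\ell'\ge w-f$. If $e_1=w$, then $f=w$ and monomials will do. If $e_1<w$, then $w-e_1\ge L-L/p$. This is clear for $w=L$, and for $w\ge2L$ we have $w-e_1\ge w/2\ge L$. Thus
\[
\ell_1>w-e_1\ge K\ge k.
\]
So $\ell_1\nmid k$, and Lemma \ref{lem:trinomial} gives terms with $\ell'\ge\ell_1-1\ge w-e_1\ge w-f$.

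\smallskip
\noindent\emph{Step 3.}
By Step 2, the left side of \eqref{eq:goal} is a sum of shifts of series
\[
H=\frac{(\ell')_q\,s_\mu[R_2]}{1-q^f}=\frac{P}{1-q^w},\qquad
P=(\ell')_q\,\frac{1-q^w}{1-q^f}\cdot s_\mu[R_2].
\]
By Lemma \ref{lem:basic}(1) and Step 1, $P$ is a product of two balanced polynomials. If $\zeta^f=1$ and $\zeta^g\ne1$, then $\zeta^r=1$ and $\zeta^{le_2}\ne1$. So $s_\mu[R_2]$ vanishes at $\zeta$ by Lemma \ref{lem:basic}(2). Hence $(1-q^g)H$ is a polynomial, and Lemma \ref{lem:window} gives $H\in\mathcal C(g,w)$.
\end{proof}

\subsection{Wall functions}

The monomials $Z^{\aa}$ with $\aa\in\NN^n$ not bounded span a two-sided ideal $\mathcal I$. Let $\mathcal I_d$ be spanned by $\mathcal I$ and the monomials of total degree greater than $d$. The reduction to two walls in the next proof follows the pattern of \cite[Appendix C]{ghkk} and \cite{dm,nak}.

\begin{proposition}\label{prop:walls}
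For every $d$, every wall function of $\DD$ is congruent modulo $\mathcal I_d$ to a finite product of elementary factors on its ray.
\end{proposition}

\begin{proof}
First consider a finite word in elementary factors whose vectors lie in a plane on which $\omega\ne0$. Call two factors \emph{inverted} if the vectors $\aa$ of the earlier and $\bb$ of the later satisfy $\omega(\aa,\bb)<0$. Modulo $\mathcal I_d$, Proposition \ref{prop:closure} exchanges two adjacent inverted factors and inserts finitely many elementary factors between them.

Let $n_j$ count the inverted pairs whose two degrees add up to $j$. An exchange lowers some $n_j$, and the inserted factors affect only the $n_{j'}$ with $j'>j$. Factors of degree greater than $d$ are discarded, so $(n_2,\dots,n_{2d})$ decreases lexicographically. The process therefore ends. It produces a word without inversions which consists of the original factors and some new elementary factors.

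Now argue by induction on $d$, the case $d=0$ being trivial. Modulo $\mathcal I_d$ there are finitely many walls, and we refine them to a polyhedral complex. Let $\theta$ be a generic point of $\aa^\perp$, and consider the half-line $\theta+\tau\tilde B\aa$, $\tau\ge0$. For large $\tau$ it lies only on incoming walls, so the wall function there is $1$ or an elementary factor. As $\tau$ decreases, the wall function can change only where the half-line crosses a cell of codimension two transversally.

At such a cell, the vectors of the adjacent walls lie in a plane on which $\omega\ne0$. For each ray $\rho=\QQ_{\ge0}\bb$ of this plane, the cell divides $\bb^\perp$ locally into two halves. Let $f_\rho$ be the wall function on the half in the direction $\tilde B\bb$, and let $f'_\rho$ be the wall function on the other half. Consistency says that the product of the $f_\rho$, with all pairs inverted, equals the product of the $f'_\rho$, with no pair inverted.

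By induction, $f_\rho=\tilde f_\rho z_\rho$, where $\tilde f_\rho$ is a product of elementary factors and $z_\rho\equiv1$ modulo $\mathcal I_{d-1}$. Each $z_\rho$ is central modulo $\mathcal I_d$. Sort the product of the $\tilde f_\rho$ as in the first two paragraphs. Since ordered factorization by rays is unique, we get $f'_\rho\equiv f_\rho g_\rho$ modulo $\mathcal I_d$, where $g_\rho$ is a product of elementary factors. So each crossing multiplies the wall function along our half-line by elementary factors. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

All computations are made modulo $\mathcal I_d$, for arbitrary $d$. Let $f=E^\pm(H;\aa)$ be an elementary factor and put $W=\langle\aa,\hh\rangle$. By \eqref{eq:comm},
\begin{equation}\label{eq:cross}
\begin{aligned}
\Ad(f)(X^{\hh})&=X^{\hh}E^\pm\bigl(q^{W}(1-q^{-W})H;\aa\bigr)&&\text{if }W<0,\\
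\Ad(f^{-1})(X^{\hh})&=X^{\hh}E^\pm\bigl((1-q^{W})H;\aa\bigr)&&\text{if }W>0,
\end{aligned}
\end{equation}
with the same sign as in $f$. Since $e\mid W$, the Laurent polynomial $(1-q^{|W|})H$ is positive. A broken line carrying $X^{\hh}$ has velocity $-\hh$, so these are exactly the automorphisms it uses. By Proposition \ref{prop:walls}, its coefficients remain positive. This proves (2), and (3) follows from (T2).

To prove (1), we identify cluster monomials with theta functions modulo $\mathcal I_d$. By \eqref{eq:cross}, all wall-crossings can be specialized at $q=1$. The result is a consistent classical diagram with the standard incoming walls, so it is the diagram of Theorem \ref{thm:classical}. A nonzero positive Laurent polynomial does not vanish at $q=1$. Thus Theorem \ref{thm:classical}(1) holds for $\DD$ as well.

Consider the facet in Theorem \ref{thm:classical}(2), and let $f$ be the wall function at a generic point of it. By \eqref{eq:dual} there is $\hh\in\ZZ^m$ with $\langle\varepsilon\cc,\hh\rangle=-\delta_k$. The series $\Ad(f)(X^{\hh})$ has positive coefficients and specializes to $x^{\hh}(1+z^{\varepsilon\cc})$. Therefore
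\[
\Ad(f)(X^{\hh})=X^{\hh}+q^sX^{\hh+\varepsilon\tilde B\cc}
\]
for some $s$.

Let the bar denote the anti-automorphism that fixes all $X^{\hh}$ and inverts $q^{1/2}$. The group automorphism $g\mapsto\bar g^{-1}$ fixes the incoming series. By the uniqueness of $\DD$, it fixes $f$. So $\Ad(f)$ commutes with the bar, and we may take $s=0$. The series $\Psi_{\delta_k}(Z^{\varepsilon\cc})$ acts on $X^{\hh}$ in the same way. Since $\langle\cc,\hh\rangle\ne0$, this action determines the series, and so $f=\Psi_{\delta_k}(Z^{\varepsilon\cc})$.

Now let $\gg\in C_t\cap\ZZ^m$, and take a path from $C_t$ to a generic $\theta\in C_{t_0}$ through the chambers of a mutation sequence. By the above, the product along this path is the one in Proposition \ref{prop:fg}, and the theta function of $\gg$ in $C_t$ is $X^{\gg}$. By (T1), $\vartheta_{\gg,\theta}$ agrees modulo $\mathcal I_d$ with the cluster monomial whose $\gg$-vector is $\gg$. So (1) follows from (2), because the coefficient of $Z^{\aa}$ in $F_{j;t}$ differs from that of $X^{\gg_{j;t}+\tilde B\aa}$ in $X_{j;t}$ by a power of $q^{1/2}$. \qed

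\begin{remark}\label{rem:gap}
Suppose that the symmetrizer takes two values. Then the bound $K$ is used only once, in Step 2 of Proposition \ref{prop:closure}, to ensure that $\ell_1\nmid k$. Some such condition is needed in Lemma \ref{lem:trinomial}: if $\lambda$ is a rectangle with $\ell$ rows, then $s_\lambda[(\ell)_q]$ is a single monomial. To remove the bound by this method, one would have to show that the terms of $H_{k,l}$ with $\ell_1\mid k$ lie in $\mathcal C(g,w)$ after they are added together. We do not know how to do this. For symmetrizers with incomparable entries, part (2) of Theorem \ref{thm:main} can fail \cite{cfm,nak}, and our method says nothing about part (1).
\end{remark}

\end{document}
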